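# OPTIMAL SEQUENTIAL DESIGNS OF FINITE LENGTH FOR LOGISTIC ITEM RESPONSE THEORY MODELS, WITH APPLICATIONS TO $a$-STRATIFIED ADAPTIVE TESTS

Claude

*Autonomous unpublished manuscript*

An adaptive test must decide how difficult each item should be, and in which order items of different discriminating power should be used. The existing optimality theory treats long tests with bounded discrimination, where the order has no first-order effect. We study tests of arbitrary length with arbitrary discriminations. For the Rasch and two-parameter logistic models, we determine the minimax risk, and the Bayes risk under every log-concave prior, up to a universal constant. The answer is an explicit recursion. It is attained by a simple design that uses the items in ascending order of discrimination, and no test improves on it by more than a constant, even if the order is chosen adaptively. The descending order favored by maximum information can lose an exponentially large factor. For the three-parameter model we find the exact exponential rate that guessing permits. There the ascending order is optimal within a constant factor when information grows more slowly than a critical exponential rate, and within a polynomial factor in all cases.

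**1. Introduction.** A computerized adaptive test (CAT) selects each item in the light of the examinee's earlier responses, in order to measure an ability $\theta$ accurately with few items. Write $G(x)=e^x/(1+e^x)$ and $\bar G=1-G$. In the three-parameter logistic (3-PL) model, the response $Y$ to an item with discrimination $a>0$, difficulty $b$ and guessing parameter $c$ satisfies

$$P(Y=1\mid\theta)=c+(1-c)G(a(\theta-b)).\tag{1.1}$$

The two-parameter (2-PL) model has $c=0$, and the Rasch model has in addition $a\equiv1$.

The classical rule of Lord (1980) selects the item with the largest Fisher information at the current estimate. When all difficulties are available, it spends the most discriminating items first. The $a$-stratified method of Chang and Ying (1999) does the opposite: it takes a quota of items from each level of discrimination and uses the levels in ascending order. It is supported by simulation [Hau and Chang (2001)] and by an analysis of the step sizes of the estimator [Chang and Ying (2008)]. Further support comes from an example of Chang and Ying (2009), in which highly discriminating items make the maximum likelihood recursion inconsistent. To our knowledge, no theorem has compared the ascending order with all competing designs.

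We formulate the problem as follows. Fix $c$ and a list of discriminations $a_1,\ldots,a_n>0$, possibly with repetitions. At each of $n$ stages, a *test* picks an unused index $i$ and a real number $b$, and administers the item $(a_i,b)$. Both choices may depend on the earlier responses and on random numbers independent of $\theta$. At the end the test reports an estimator $\hat\theta$. For an ability range of length $L$, let

$$R_n=\inf_{\text{tests}}\ \sup_{0\le\theta\le L}\{E_\theta(\hat\theta-\theta)^2\}^{1/2}.\tag{1.2}$$

We ask how large $R_n$ is and which test attains it.

The available optimality theory for CAT lets $n\to\infty$ with bounded discriminations. Building on Wu (1985), Chang and Ying (2009) proved consistency and asymptotic normality for the logistic models. Wang, Fellouris and Chang (2015) treated nominal responses, and Li and Zhao (2024) and Lee and Li (2026) treated multidimensional abilities. Kim, Ahn and Min (2025) obtained asymptotically optimal error exponents for a single response curve. These first-order limits do not distinguish between orders.

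Finite-sample rates are known in the related problem of estimating a mean from one-bit measurements with a common noise level; see Cai and Wei (2020) and Lau and Scarlett (2026). With a common noise level the question of order does not arise.

Our main result is that, in the 2-PL model with $a_1\le\cdots\le a_n$, the risk $R_n$ agrees up to a universal constant with the last term of the recursion

$$\sigma_0=L,\qquad \sigma_k=\frac12\Bigl[\sigma_{k-1}+(\sigma_{k-1}^{-2}+a_k^2)^{-1/2}\Bigr].\tag{1.3}$$

This risk is attained in ascending order. There is no condition on $n$, $L$ or the $a_k$.

Several of our tools are borrowed. Questioning at a posterior median is the probabilistic bisection of Horstein (1963), analyzed under constant noise by Burnashev and Zigangirov (1974) and Waeber, Frazier and Henderson (2013). The cube root of a density comes from quantization theory [Panter and Dite (1951)]. The use of such fractional norms to bound moments through the function $E_0$ of Gallager (1968) follows Arikan (1996) and Bunte and Lapidoth (2014); see also Merhav (2012). Our 2-PL lower bound attaches a price to each item, as in the dual of an assignment problem.

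The paper is organized as follows. Section 2 describes the recursion and its meaning for the Rasch model. Section 3 contains the design and the main theorem for the 2-PL model, with an example showing the cost of the descending order. Section 4 treats the 3-PL model, and Section 5 is a discussion. Three lemmas are proved in the Appendix.

Throughout, $C$ and $\kappa$ denote positive constants that may change from line to line. They are universal when $c=0$ and depend only on $c$ otherwise. We write $V_k=L^{-2}+\sum_{i\le k}a_i^2$.

**2. The information recursion and the Rasch model.** Put

$$\phi(x)=\tfrac12[1+(1+x^2)^{-1/2}],\qquad \psi_a(s)=s\,\phi(as),$$

so that (1.3) reads $\sigma_k=\psi_{a_k}(\sigma_{k-1})$. When $a_k\sigma_{k-1}$ is small, the item adds information of order $a_k^2$. When it is large, the item does little more than halve the error. Since $1-\phi(x)=x^2/\{2\sqrt{1+x^2}(1+\sqrt{1+x^2})\}$, we have

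$$1-\phi(x)\le x^2/4\quad(x\ge0),\qquad 1-\phi(x)\ge x^2/27\quad(0\le x\le3).\tag{2.1}$$

LEMMA 1. (i) *If $L$ and the $a_i$ are multiplied by factors in $[1/\lambda,\lambda]$, then $\sigma_k$ changes by a factor in $[1/\lambda,\lambda]$.*

(ii) *The function $v\mapsto\psi_a(\sqrt v)^2$ is increasing and concave.*

(iii) *We have $s/2\le\psi_a(s)\le s/2+1/(2a)$ and*

$$s^{-2}+\tfrac1{14}\min(a^2,9s^{-2})\le\psi_a(s)^{-2}\le s^{-2}+a^2 .$$

PROOF. Part (i) holds because $\psi_a(s)$ increases in $s$, decreases in $a$ and satisfies $\psi_{a/\lambda}(\lambda s)=\lambda\psi_a(s)$. For (ii), compose the increasing concave function $(\sqrt x+\sqrt y)^2/4$ with $x=v$ and $y=v/(1+a^2v)$. In (iii), only the lower bound on $\psi_a(s)^{-2}$ needs proof. For $as\le3$ it follows from $\phi^{-2}\ge1+2(1-\phi)$ and (2.1). For $as>3$ it follows by monotonicity in $a$. $\square$

Consider the Rasch model with $L\ge1$, and let $\ell=\log_2L$. Part (iii) gives $2^{-k}L\le\sigma_k\le2^{-k}L+1$, so $\sigma_{\lceil\ell\rceil}\in[1/2,2]$. Each later item adds between $1/14$ and $1$ to $\sigma_k^{-2}$. Theorem 1 below therefore shows that $R_n$ is of order $2^{-n}L$ for $n\le\ell$, and of order $(1+n-\ell)^{-1/2}$ for $n>\ell$. These are the localization and refinement phases found by Cai and Wei (2020) for Gaussian noise. With unequal discriminations the two phases can alternate any number of times.

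**3. The two-parameter logistic model.** Let $c=0$. The proposed design has the following steps.

1. *Initialization.* Label the discriminations so that $a_1\le\cdots\le a_n$, and choose a log-concave prior density $\pi_0$. Let $\pi_k$ denote the posterior density after $k$ responses.

2. *Design.* At stage $k$, administer the item $(a_k,b_k)$, where $b_k$ is the median of the density proportional to $\pi_{k-1}^{1/3}$.

3. *Estimation.* Let $\hat\theta_k$ be the mode of $\pi_k$.

If it is known only that $0\le\theta\le L$, draw $U$ uniformly from $[-L,0]$ and take $\pi_0$ uniform on $[U,U+2L]$. We call this the *shifted design*. Its estimator is the maximum likelihood estimator on that interval.

THEOREM 1. *Let $c=0$ and $a_1\le\cdots\le a_n$, and define $\sigma_n$ by* (1.3). *There is a universal constant $C$ with the following properties.*

(a) *Let $\theta$ have a log-concave prior density with standard deviation $L$. Then every test satisfies $E(\hat\theta-\theta)^2\ge\sigma_n^2/C$. The design above satisfies $E(\hat\theta_n-\theta)^2\le C\sigma_n^2$, even if each $b_k$ is only within $1/a_k$ of the prescribed median.*

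(b) *We have $\sigma_n/C\le R_n\le C\sigma_n$, and the shifted design attains the upper bound.*

*The upper bounds also hold when the items are used in any other fixed order, with $\sigma_n$ computed in that order.*

REMARK 1. By the tolerance in (a), the Bayes result holds for a finite item pool when the prior has bounded support. It is enough that each $a_k$ be available on a grid of difficulties with spacing $2/a_k$ covering that support.

REMARK 2. Take $L=1$ and $a_k=\gamma^k$. By Lemma 1(iii), $R_n$ has order $\gamma^{-n}$ for $1<\gamma<2$ and order $2^{-n}$ for $\gamma>2$, with constants depending on $\gamma$. For $\gamma=2$ we have $\sigma_{k-1}\ge1/a_k$, so $\sigma_k-\sigma_{k-1}/2$ has order $2^{-k}$ and $R_n$ has order $n2^{-n}$. Thus the exponential convergence that Chang and Ying (2009), Remark 3, noted for $a=\infty$ already occurs with finite discriminations.

EXAMPLE 1. Let $n=2k\ge4$ and $L=2^k$. Suppose $k$ items have discrimination $1$ and $k$ have discrimination $M$, where $1\le M\le2^{k/2}$.

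In ascending order, Lemma 1(iii) gives $\sigma_k\le2$. After $\lceil\log_2M\rceil\le k/2+1$ further items the recursion is at most $3/M$, and each remaining item adds at least $M^2/14$ to its inverse square. Hence $R_n\le C/(M\sqrt k)$.

Now take any test that uses the items with $a=M$ first, and let $\theta$ be uniform on $[0,L]$. A binary response at most doubles the expected maximum of the posterior density, so $E\max\pi_k\le2^k/L=1$. With probability at least $1/2$, therefore, $\max\pi_k\le2$, and $\pi_k$ has variance at least $1/48$. Apply Theorem 1(a) to the remaining items, with $\pi_k$ as the prior. By Lemma 1(iii), the mean squared error is at least $\kappa/(48+k)$.

Thus the maximum information order loses a factor $\kappa M$ in root mean squared error, whatever difficulties and estimator are used with it. Here $M$ may be as large as $2^{n/4}$. No fixed order need lose more than $Ca_n/a_1$, by Lemma 1(i) and the last sentence of Theorem 1.

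The design also keeps the sharp constant for long tests, without any bound on the discriminations.

THEOREM 2. *Let the shifted design use an arbitrary positive sequence $a_1,a_2,\ldots$ in the given order. If $V_n\to\infty$, then $\sup_{0\le\theta\le L}E_\theta(\hat\theta_n-\theta)^2\to0$. If also $a_n^2/V_n\to0$, then for every $\theta\in[0,L]$,*

$$\tfrac12\sqrt{V_n}\,(\hat\theta_n-\theta)\to_{\mathcal L}N(0,1).$$

The normalization matches the information bound, since no test has Fisher information above $V_n/4$.

The proofs use the fact that $G$ and $\bar G$ are log-concave, so that every posterior is log-concave. We take upper semicontinuous versions of densities, and measure a density $\pi$ by

$$w(\pi)=\Bigl(\int\pi^{1/3}\Bigr)^{3/2},\qquad m(\pi)=\Bigl(\int\pi^3\Bigr)^{1/2}.$$

The next lemma collects standard facts. It shows that $w$, $1/m$ and the standard deviation agree up to universal factors.

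LEMMA 2. *Let $\pi$ be a log-concave density with mode $t_0$, height $h=\pi(t_0)$, distribution function $F$ and standard deviation $d$. Then*

$$\int(t-t_0)^2\pi(t)\,dt\le w^2,\qquad 1\le hw\le\sqrt{27},\qquad h/\sqrt3\le m\le h,\qquad hd\ge1/\sqrt{12},\tag{3.1}$$

$$h\min\{F(t),1-F(t)\}\le\pi(t)\le he^{1-h|t-t_0|}.\tag{3.2}$$

*Moreover, the interval $\{\pi\ge h/e\}$ has length at least $1/h$.*

For an item $(a,b)$, write $P_1(t)=G(a(t-b))$ and $P_0=1-P_1$. Under $\pi$, the response $y$ has probability $p_y=\int\pi P_y$ and leads to the posterior $\pi^y=\pi P_y/p_y$. The following lemma limits what one item can achieve.

LEMMA 3. *Let $\pi$ be log-concave, and put $m=m(\pi)$, $m_y=m(\pi^y)$ and $z=a/m$. For every $b$,*

$$\sum_yp_ym_y^2\le m^2+Ca^2\qquad\text{if }z\le1/2,\tag{3.3}$$

*and for all $z$,*

$$\sum_yp_ym_y\le Cm,\qquad\sum_yp_ym_y^2\le Cm^2(1+z),\tag{3.4}$$

$$\sum_yp_y\log^+(m_y/m)\le\log2-\frac{\kappa}{1+z}.\tag{3.5}$$

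PROOF OF THEOREM 1. There are four steps. The first bounds the effect of one well-placed item, and the second deduces the upper bounds. The third constructs a potential function and a price for each item. The fourth shows that no item ever raises the expected potential by more than its price.

*Step 1.* Let $\pi$ be log-concave, let $g=\pi^{1/3}/\int\pi^{1/3}$ have median $\mu$, and suppose $|b-\mu|\le1/a$. We claim that, for a universal $K\ge1$,

$$\sum_yp_yw(\pi^y)^2\le\psi_{a/K}(w)^2,\qquad w=w(\pi).\tag{3.6}$$

Let $T$ have density $g$, and put $X_y=P_y(T)^{1/3}$ and $u=aw$. The left side of (3.6) equals $w^2S$, where $S=(EX_0)^3+(EX_1)^3$. We must show that $S\le\phi(u/K)^2$. By (3.1),

$$1/w\le\max g=h^{1/3}w^{-2/3}\le\sqrt3/w.\tag{3.7}$$

Since $P_1(t)^{1/3}\le\min(1,e^{a(t-b)/3})$, we have $\int_{-\infty}^\mu P_1^{1/3}\le4/a$. Hence $EX_1\le1/2+7/u$, and the same holds for $X_0$ by symmetry. Thus

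$$S\le\tfrac14(1+14/u)^3.\tag{3.8}$$

Next, $X_0^3+X_1^3=1$, and any bounded $X\ge0$ satisfies

$$EX^3-(EX)^3=E[(X-EX)^2(X+2EX)]\ge2\,EX\operatorname{Var}X.$$

Therefore $1-S\ge2\,EX_1\operatorname{Var}X_1$. Here $EX_1\ge G(-1)^{1/3}/2$. Also $P(T\le\mu)=1/2$, and $P(T\ge\mu+w/7)\ge1/4$ by (3.7). With $x=a(\mu-b)\in[-1,1]$, it follows that

$$\operatorname{Var}X_1\ge\tfrac18\bigl[G(x+u/7)^{1/3}-G(x)^{1/3}\bigr]^2\ge\kappa\min(u^2,1).$$

Hence, for a universal $\kappa_0\in(0,1]$,

$$S\le1-\kappa_0\min(u^2,1).\tag{3.9}$$

Take $K=98/\sqrt{\kappa_0}$. If $u\le98$, then $(u/K)^2\le\kappa_0\min(u^2,1)$, so (2.1) and (3.9) give $\phi(u/K)^2\ge1-(u/K)^2/2\ge S$. If $u>98$, then $1+(u/K)^2\le2(u/98)^2$. In that case

$$4\phi(u/K)^2\ge1+98\sqrt2/u\ge(1+14/u)^3,$$

and (3.8) applies. This proves (3.6).

*Step 2.* By (3.6), Lemma 1(ii) and Jensen's inequality, $W_k=\{Ew(\pi_k)^2\}^{1/2}$ satisfies $W_k\le\psi_{a_k/K}(W_{k-1})$. Since $W_0\le CL$, Lemma 1(i) gives $W_k\le C\sigma_k$. By (3.1), $E(\hat\theta_n-\theta)^2\le W_n^2$. This is the upper bound in (a). The order of the items was not used.

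The shifted design is translation equivariant. At ability $\theta\in[0,L]$, its error is therefore distributed as the error of the design with $U=0$ at ability $\theta-U$. Now $\theta-U$ is uniform on $[\theta,\theta+L]$, so its density is at most twice the uniform density on $[0,2L]$. The risk at $\theta$ is thus at most twice the Bayes risk under the latter prior. This gives the upper bound in (b).

*Step 3.* We turn to the lower bound in (a), which implies the one in (b) by taking a uniform prior. Let $K\ge1$ be a new universal constant, to be chosen in Step 4. Put $A_k=Ka_k$ and

$$T_k(m)=\log m+\frac{2m}{A_k}+\frac{m^2}{2A_k^2},\qquad\text{so that}\qquad T_k'(m)=\frac{(1+m/A_k)^2}{m}.$$

Define an increasing sequence by $\nu_0=m(\pi_0)$ and $1/\nu_k=\psi_{5A_k}(1/\nu_{k-1})$. By Lemmas 1(i) and 2, $1/\nu_n\ge\kappa\sigma_n$. We claim that

$$T_k(\nu_k)-T_k(\nu_{k-1})\ge\log2.\tag{3.10}$$

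With $x=5A_k/\nu_{k-1}$, the left side is at least $(1+5/x)^2\log(1/\phi(x))$. For $x\le3$, this is at least $25/27>\log2$ by (2.1). For $x\ge3$, use

$$\log(1/\phi(x))\ge\log2-1/x\ge\Bigl(1-\frac3{2x}\Bigr)\log2,\qquad\Bigl(1+\frac3x\Bigr)\Bigl(1-\frac3{2x}\Bigr)\ge1.$$

Let $I_k=[\nu_{k-1},\nu_k]$, with $I_1$ extended down to $0$ and $I_n$ extended up to $\infty$. Define a function $\Gamma$ on $(0,\infty)$, up to an additive constant, by

$$\Gamma'=\gamma_kT_k'\quad\text{on }I_k.$$

Here $\gamma_1=1$, and the other $\gamma_k>0$ are chosen to make $\Gamma'$ continuous. Then $\Gamma$ is increasing. It is a concave function of $m^2$, because $\Gamma'(m)/m$ decreases. It is a convex function of $\log m$, because $m\Gamma'(m)$ increases. By (3.10),

$$\Gamma(\nu_n)-\Gamma(\nu_0)\ge\sum_{k=1}^n\gamma_k\log2.\tag{3.11}$$

The ascending labeling enters at this point. The ratio $T_j'/T_k'=\{(1+m/A_j)/(1+m/A_k)\}^2$ is nondecreasing in $m$ for $j\le k$ and nonincreasing for $j\ge k$. So the continuous function $\Gamma'/T_k'$ is nondecreasing to the left of $I_k$ and nonincreasing to its right. Therefore

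$$\Gamma'(m)\le\gamma_kT_k'(m)\qquad\text{for all }m>0\text{ and all }k.\tag{3.12}$$

*Step 4.* We show that, for every log-concave $\pi$, every $k$ and every item $(a,b)$ with $a\le a_k$,

$$\sum_yp_y\Gamma(m_y)-\Gamma(m)\le\gamma_k\log2.\tag{3.13}$$

Let $z=a/m$, and let $z_0\le1/2$ be a small universal constant. If $z\le z_0$, then concavity in $m^2$, (3.3) and (3.12) bound the left side by

$$\frac{\Gamma'(m)}{2m}\,Ca^2\le C\gamma_k\Bigl(\frac am+\frac a{A_k}\Bigr)^2\le C\gamma_k\Bigl(z_0+\frac1K\Bigr)^2 .$$

Fix $z_0$ so small that this is at most $\gamma_k\log2$ whenever $K\ge1/z_0$.

If $z>z_0$, we use $\Gamma(m_y)-\Gamma(m)\le\gamma_k\{T_k(m_y)-T_k(m)\}^+$, which follows from (3.12) and monotonicity. Note that $m/A_k\le1/(Kz)$. By (3.4) and (3.5), the left side of (3.13) is at most

$$\gamma_k\Bigl[\log2-\frac\kappa{1+z}+\frac C{Kz}+\frac{C(1+z)}{K^2z^2}\Bigr].$$

For a large universal $K$, this is at most $\gamma_k\log2$ for all $z>z_0$. This proves (3.13).

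Now consider any test. By conditioning on its random numbers, we may assume that it is deterministic. Whatever the responses, it uses each index exactly once. Summing (3.13) over the stages and applying (3.11), we get

$$E\,\Gamma(m(\pi_n))\le\Gamma(\nu_0)+\sum_k\gamma_k\log2\le\Gamma(\nu_n).$$

Since $\Gamma$ is increasing and convex in $\log m$, Jensen's inequality yields $E\log m(\pi_n)\le\log\nu_n$. By (3.1), the posterior variance is at least $m(\pi_n)^{-2}/36$. Another application of Jensen's inequality gives

$$E(\hat\theta-\theta)^2\ge\tfrac1{36}E\,m(\pi_n)^{-2}\ge\tfrac1{36}\nu_n^{-2}\ge\kappa\sigma_n^2.\qquad\square$$

REMARK 3. Suppose the test may choose its $n$ discriminations adaptively from a longer list. Then Theorem 1 holds with $a_1,\ldots,a_n$ the $n$ largest. Indeed, the $\gamma_k$ are nondecreasing because $T_{k+1}'\le T_k'$, and (3.13) charges any weaker item at most $\gamma_1\log2$.

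PROOF OF THEOREM 2. If $\sigma_k^{-2}$ stayed bounded, Lemma 1(iii) would give $\sum a_k^2<\infty$. So $V_n\to\infty$ implies $\sigma_n\to0$, and the first assertion follows from Theorem 1.

Suppose also that $a_n^2/V_n\to0$. Choose $k_0$ with $a_k^2\le9V_{k-1}/14$ for $k>k_0$, and choose $0<\eta\le1/14$ with $\sigma_{k_0}^{-2}\ge\eta V_{k_0}$. Lemma 1(iii) and induction give $\sigma_k^{-2}\ge\eta V_k$ for $k\ge k_0$.

In the notation of Step 1, unimodality gives $g(\mu)|\mu-t_0|\le1/2$. Applying (3.2) to $g$ and using (3.7) gives $g(\mu)\ge1/(2w)$. Hence $|\mu-t_0|\le w$. The argument of Step 2 then yields $E_\theta(b_k-\theta)^2\le C\sigma_{k-1}^2$. Consequently $a_k(\theta-b_k)\to0$ in probability, and

$$\frac4{V_n}\sum_{k\le n}a_k^2\,(G\bar G)(a_k(\theta-b_k))\to1\qquad\text{in }L^1.\tag{3.14}$$

Let

$$Z_n(u)=2V_n^{-1/2}\sum_{k\le n}a_k\bigl[Y_k-G\bigl(a_k(\theta+2uV_n^{-1/2}-b_k)\bigr)\bigr].$$

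We have $\max_{k\le n}a_k^2/V_n\to0$. By (3.14) and the martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1], $Z_n(0)\to_{\mathcal L}N(0,1)$. Since $\log(G\bar G)$ is Lipschitz, (3.14) also gives $Z_n(u)=Z_n(0)-u+o_P(1)$, uniformly for bounded $u$. The decreasing function $Z_n$ therefore has its root at $Z_n(0)+o_P(1)$. Almost surely $\theta$ is interior to $[U,U+2L]$. So, with probability tending to one, this root equals $\frac12\sqrt{V_n}(\hat\theta_n-\theta)$. $\square$

**4. The three-parameter logistic model and a modification to the design.** Now let $0<c<1$. A correct answer is no longer conclusive, however large $a$ is, and the posterior need not be log-concave. The factor $1/2$ of the preceding sections is replaced by

$$\rho=\Biggl[1+\sqrt{\frac{(1-c^{1/3})^3}{1-c}}\Biggr]^{-1}\in(1/2,1).\tag{4.1}$$

The number $-2\log\rho$ is Gallager's $E_0(2)$ for the Z-channel with crossover probability $c$. For $a_1\le\cdots\le a_n$ and $0<r<1$, put

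$$B_k(r)=\max_{0\le i\le k}r^{k-i}V_i^{-1/2}.$$

THEOREM 3. *Let $0<c<1$ and $a_1\le\cdots\le a_n$. There is a constant $C$, depending only on $c$, such that for all $0<\varepsilon\le\frac12\log(1/\rho)$,*

$$C^{-1}\varepsilon\,B_n(\rho e^{-\varepsilon})\le R_n\le C\varepsilon^{-4}B_n(\rho e^{\varepsilon}).\tag{4.2}$$

*The upper bound is attained by the design below, which uses the items in ascending order.*

REMARK 4. Taking $\varepsilon$ of order $1/n$ gives $B_n(\rho)/(Cn)\le R_n\le Cn^4B_n(\rho)$ for every list of discriminations.

Suppose that, for some $r>\rho$ and some $D$, we have $V_n\le Dr^{-2(n-k)}V_k$ for all $k\le n$. Then a fixed $\varepsilon$ shows that $R_n$ has exactly the order $V_n^{-1/2}$, with constants depending only on $c$, $r$ and $D$. The threshold $\rho$ cannot be lowered. For $L=1$ and $a_k=\gamma^k$, the risk has order $\gamma^{-n}$ if $1<\gamma<1/\rho$, while $R_n^{1/n}\to\rho$ if $\gamma\ge1/\rho$.

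REMARK 5. For items with four options, $c=1/4$, formula (4.1) gives exactly $\rho=2^{-1/3}$. In the long run, even perfectly discriminating items then need three responses to halve the root mean squared error. Without guessing they need one.

The design combines weak items into blocks, each of which acts as one strong item.

LEMMA 4. *Let a set of items have $\sum a_i^2\ge W^{-2}$. There is a randomized rule that, given a location $b$, administers these items and reports $Z\in\{0,1\}$ with $P_\theta(Z=1)=H(\theta-b)$. The function $H$ is nondecreasing, takes values in $(0,1)$ and is $(1/W)$-Lipschitz. Moreover, there are $\alpha,q\in(0,1)$ and $\beta\in(0,1]$ such that*

$$(1-q+q\alpha)^3+(q\beta)^3\le\rho^2,\qquad 1-H\le\beta^3,\tag{4.3}$$

$$H(-x)^{1/3}\le\alpha+Ce^{-\kappa x/W},\qquad 1-H(x)\le Ce^{-\kappa x/W}\qquad(x\ge0).\tag{4.4}$$

Put $\rho_1=\rho e^{\varepsilon/2}$ and $W_j=L\rho_1^j$. We describe the design for $\theta$ uniform on $[0,2L]$. The minimax version is obtained by the random shift of Section 3.

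1. *Initialization.* Divide the items, in ascending order, into consecutive blocks. Block $j\ge1$ is closed as soon as its sum of $a_i^2$ reaches $W_j^{-2}$. Let $J$ be the number of closed blocks. Responses to any leftover items are ignored. Block $j$ will be administered by the rule of Lemma 4 with $W=W_j$, producing $Z_j$.

2. *Design.* For a history $\zeta=(Z_1,\ldots,Z_{j-1})$, let $f_\zeta$ be the joint density of $\theta$ and $\zeta$ on $[0,2L]$. Each history has a ceiling $e_\zeta$, starting from $e_\emptyset=2L$. Put
$$g_\zeta(t)=\max_{0\le t'\le t}f_\zeta(t')^{1/3},\qquad N_\zeta=\int_0^{e_\zeta}g_\zeta .$$
Administer block $j$ at the point $b_j$ with $\int_0^{b_j}g_\zeta=qN_\zeta$, where $q$ is that block's value in Lemma 4. If $Z_j=1$, keep the ceiling. If $Z_j=0$, replace it by $\min(e_\zeta,b_j+\delta_j)$. Here $\delta_j=K(J-j+1)W_j$, and $K\ge1$ is a large constant depending on $c$.

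3. *Estimation.* Let $\hat\theta$ be the final ceiling.

PROOF OF THEOREM 3. We bound the error of the design in terms of $W_J$, then compare $W_J$ with $B_n$, and finally prove the lower bound.

*Step 1.* Let $s_\zeta=\max f_\zeta^{1/3}$, and let $H$, $\alpha$, $\beta$ and $q$ belong to block $j$. Since $H$ is nondecreasing, $g_{\zeta1}(t)\le g_\zeta(t)H(t-b_j)^{1/3}$. Also $g_{\zeta0}\le\beta g_\zeta$. By (4.4),

$$N_{\zeta1}\le(1-q+q\alpha)N_\zeta+CW_js_\zeta,\qquad N_{\zeta0}\le q\beta N_\zeta+\delta_js_\zeta .$$

Write $\mathcal N_j=(\sum_{|\zeta|=j}N_\zeta^3)^{1/3}$. Minkowski's inequality and (4.3) give

$$\mathcal N_j\le\rho^{2/3}\mathcal N_{j-1}+C\delta_j\Bigl(\sum_{|\zeta|=j-1}s_\zeta^3\Bigr)^{1/3}.\tag{4.5}$$

The Lipschitz property of $H$ gives $|f_{\zeta0}'|+|f_{\zeta1}'|\le|f_\zeta'|+2f_\zeta/W_j$ almost everywhere. Moreover, $s_\zeta^3\le(2L)^{-1}\int f_\zeta+\int|f_\zeta'|$, and $\sum_\zeta\int f_\zeta=1$ over histories of a given length. Since $\rho_1\le\rho^{3/4}$, we obtain

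$$\sum_{|\zeta|=j-1}s_\zeta^3\le\frac1{2L}+2\sum_{i<j}\frac1{W_i}\le\frac C{W_j}.$$

Iterating (4.5) from $\mathcal N_0=(2L)^{2/3}$ yields

$$\mathcal N_J\le CW_J^{2/3}\sum_{i\ge0}(i+1)e^{-\varepsilon i/3}\le C\varepsilon^{-2}W_J^{2/3}.$$

Because $g_\zeta$ is nondecreasing, $(e_\zeta-t)g_\zeta(t)\le N_\zeta$ for $t\le e_\zeta$. Hence

$$E(\hat\theta-\theta)_+^2\le\sum_{|\zeta|=J}\int_0^{e_\zeta}(e_\zeta-t)^2g_\zeta(t)^3\,dt\le\mathcal N_J^3\le C\varepsilon^{-6}W_J^2 .$$

If $\theta>\hat\theta$, then $\hat\theta=b_j+\delta_j$ for some $j$ with $Z_j=0$. Choose $K$ so that $\kappa K\ge2$, with $\kappa$ as in (4.4). Since $W_j\le2^{J-j}W_J$,

$$E(\theta-\hat\theta)_+^2\le C\sum_{j\le J}\sup_{x\ge0}x^2e^{-\kappa(x+\delta_j)/W_j}\le C\sum_{j\le J}W_j^2e^{-2(J-j)}\le CW_J^2 .$$

The random shift at most doubles the mean squared error, as in Section 3. Thus $R_n\le C\varepsilon^{-3}W_J$.

*Step 2.* Let $r=\rho e^\varepsilon$ and $B_k=B_k(r)$, so that $B_k\ge rB_{k-1}$. Let $j(k)$ be the number of blocks closed by the first $k$ items. Choose $k\in\{0,\ldots,n\}$ to maximize $W_{j(k)}/B_k$. For every $0\le i<k$,

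$$\rho_1^{\,j(k)-j(i)}=W_{j(k)}/W_{j(i)}\ge B_k/B_i\ge r^{k-i}.$$

Since $\log(1/\rho_1)<1$, this gives $j(k)-j(i)\le(1-\varepsilon/2)(k-i)$.

Let $\mathcal O$ be the set of indices $l\le k$ whose items do not close a block. We have shown that $|\mathcal O\cap(i,k]|\ge\varepsilon(k-i)/2$ for all $i<k$. With $a_0=0$, summation by parts and the ascending order give

$$\sum_{l\in\mathcal O}a_l^2=\sum_{i=0}^{k-1}(a_{i+1}^2-a_i^2)\,|\mathcal O\cap(i,k]|\ge\frac\varepsilon2\sum_{l\le k}a_l^2 .$$

The items of $\mathcal O$ in block $j$ contribute less than $W_j^{-2}$ to the left side. So the left side is at most $\sum_{j\le j(k)+1}W_j^{-2}\le CW_{j(k)}^{-2}$. Hence $V_k\le C\varepsilon^{-1}W_{j(k)}^{-2}$, and

$$W_J/B_n\le W_{j(k)}/B_k\le W_{j(k)}V_k^{1/2}\le C\varepsilon^{-1/2}.$$

Together with Step 1, this proves the upper bound in (4.2).

*Step 3.* For $1\le p\le2$, put $s=1/(1+p)$ and

$$\Phi(f)=\Bigl(\int f^s\Bigr)^{1/s},\qquad\tau=\frac{1-c^s}{(1-c)^s},\qquad\rho_p=\bigl(1+\tau^{(1+p)/p}\bigr)^{-1}.$$

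Then $\rho_2=\rho$, and $\log\rho_p$ is smooth on $[1,2]$. We may therefore take $p=2-\kappa\varepsilon>1$ with $\rho_p\ge\rho e^{-\varepsilon}$.

Fix $k\in\{0,\ldots,n\}$, and let $\theta$ be uniform on $[0,\delta]$, where $\delta=V_k^{-1/2}\le L$. Let $f\ge0$ be supported on this interval. Let $P_1(t)$ be the probability (1.1) for an item $(a,b)$, and let $P_0=1-P_1$. With $g=f^s/\int f^s$ and $x_y=\int gP_y^s$,

$$\Phi(fP_0)+\Phi(fP_1)=(x_0^{1+p}+x_1^{1+p})\,\Phi(f).$$

We bound the factor on the right in two ways.

First, the concave function $P^s+\tau(1-P)^s$ equals $1$ at $P=c$ and at $P=1$. Hence $x_1+\tau x_0\ge1$, and Hölder's inequality gives

$$x_0^{1+p}+x_1^{1+p}\ge\rho_p^p.\tag{4.6}$$

Second, consider the Kullback–Leibler divergence between the response distributions at abilities $0$ and $t$. It is at most $a^2t^2/8$ in the 2-PL model, because $G'\le1/4$. The same bound holds in the 3-PL model, whose response is a randomization of the 2-PL response. Two applications of Jensen's inequality give

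$$\sum_yx_y^{1/s}\ge\sum_yP_y(0)\exp\int g\log\frac{P_y}{P_y(0)}\ge e^{-a^2\delta^2/8}.\tag{4.7}$$

Consider any test, again deterministic without loss of generality. Let $f_{\mathbf y}$ be the joint density of $\theta$ and the complete response vector $\mathbf y$. Use (4.7) for the indices $i\le k$ and (4.6) for the others. The prior has $\Phi=\delta^p$, and each index is used once on every path. Backward induction over the stages therefore gives

$$\sum_{\mathbf y}\Phi(f_{\mathbf y})\ge\delta^p\rho_p^{p(n-k)}\exp\Bigl(-\frac{\delta^2}8\sum_{i\le k}a_i^2\Bigr)\ge e^{-1/8}\bigl(\rho_p^{n-k}\delta\bigr)^p.\tag{4.8}$$

Let $\pi$ be the posterior given $\mathbf y$, and put $v=\int(t-\hat\theta)^2\pi$. Hölder's inequality with the weight $1+(t-\hat\theta)^2/v$ gives

$$\Phi(\pi)\le2\Bigl(\sqrt v\int(1+u^2)^{-1/p}\,du\Bigr)^p\le2\Bigl(\frac{6\sqrt v}{2-p}\Bigr)^p .$$

Since $\Phi(f_{\mathbf y})=P(\mathbf y)\Phi(\pi)$ and $p<2$, the left side of (4.8) is at most $(C/\varepsilon)^p\{E(\hat\theta-\theta)^2\}^{p/2}$. Hence

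$$R_n\ge\kappa\varepsilon(\rho e^{-\varepsilon})^{n-k}V_k^{-1/2}.$$

Maximizing over $k$ completes the proof. $\square$

**5. Discussion.** Fisher information measures the value of an item to a test that already knows the examinee's ability. The recursion (1.3) measures its value given what the test actually knows. A highly discriminating item used too early is worth only one bisection, which a weaker item could have supplied. Theorem 1 shows that saving such items for later is optimal up to a universal constant, at every test length. The $a$-stratified order, introduced to control item exposure, is thus also justified on grounds of accuracy.

The results have limits. We have not optimized the constants, so Theorem 1 does not rank the orders when all discriminations lie within a small factor of each other. The minimax statements assume that difficulties can be chosen freely, although Remark 1 removes this idealization from the Bayes statement. In the 3-PL model we assume a common guessing parameter, and a polynomial gap remains when the growth condition of Remark 4 fails. Closing this gap, and finding the analogue of (1.3) for multidimensional abilities, are natural next problems.

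## APPENDIX

PROOF OF LEMMA 2. By unimodality, $|t-t_0|\pi(t)^{1/3}\le\int\pi^{1/3}$. Square this, multiply by $\pi(t)^{1/3}$ and integrate to obtain the first inequality in (3.1). The bounds $hw\ge1$, $m\le h$ and $hd\ge1/\sqrt{12}$ hold for every density bounded by $h$.

Let $\ell(u)$ be the length of $\{\pi\ge he^{-u}\}$. It is nonnegative and concave on $[0,\infty)$, so $\ell(3u)\le3\ell(u)$. Moreover,

$$\int(\pi/h)^r=\int_0^\infty\ell(u/r)e^{-u}\,du\qquad(r>0).$$

Comparing $r=1/3$ and $r=3$ with $r=1$ gives $\int\pi^{1/3}\le3h^{-2/3}$ and $\int\pi^3\ge h^2/3$. This completes (3.1). Jensen's inequality with $r=1$ gives $\ell(1)\ge1/h$.

For $t\ge t_0$ and $u\ge0$, log-concavity gives $\pi(t+u)\le\pi(t)\pi(t_0+u)/h$. Integrating over $u$ yields $1-F(t)\le\pi(t)/h$. The case $t\le t_0$ is symmetric. Finally, suppose $\pi(t)=he^{-u}$ with $u>0$. Integrating the log-linear lower bound between $t_0$ and $t$ gives $h|t-t_0|\le u/(1-e^{-u})\le1+u$. If $\pi(t)=h$, then $h|t-t_0|\le1$ directly. This proves (3.2). $\square$

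PROOF OF LEMMA 3. Both $\log P_0$ and $\log P_1$ are $a$-Lipschitz, and $a/h\le z$.

*Proof of* (3.3). Let $M=\int\pi(t)e^{a|t-t_0|}\,dt$. For $z\le1/2$, (3.2) gives $M-1\le2ea/(h-a)\le11z$. Jensen's inequality gives $\int\pi(t)e^{-a|t-t_0|}\,dt\ge1/M$. With $r_y=P_y/p_y$, the Lipschitz property therefore implies

$$|\log r_y(t)|\le a|t-t_0|+\log M\le D(t):=z(h|t-t_0|+11).$$

Since $\sum_yp_yr_y=1$,

$$\sum_yp_yr_y^3=1+\sum_yp_y(r_y-1)^2(r_y+2)\le1+3D^2e^{3D}.$$

Multiply by $\pi^3$ and integrate. By (3.2) and $z\le1/2$, this gives $\sum_yp_ym_y^2\le m^2+Ch^2z^2\le m^2+Ca^2$.

*Proof of* (3.4). Let $h_y=\max\pi^y$. Then $p_ym_y\le p_yh_y\le h\le\sqrt3\,m$, which gives the first bound.

Fix $t$ with $\pi(t)>0$. By Lemma 2, the set $\{\pi\ge\pi(t)/e\}$ is an interval of length at least $1/h$, and it contains $t$. It has a subinterval of length $1/(h+a)$ containing $t$, on which $\pi P_y\ge e^{-2}\pi(t)P_y(t)$. Hence $p_y\ge e^{-2}\pi(t)P_y(t)/(h+a)$, and so $m_y\le h_y\le e^2(h+a)$. The second bound follows from the first.

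*Proof of* (3.5). Put $\omega_y=\int\pi^3P_y^3/m^2\le1$, so that $(m_y/m)^2=\omega_y/p_y^3$. If at most one $m_y$ exceeds $m$, the left side of (3.5) is at most

$$\tfrac32\max_{0<p\le1}p\log(1/p)=\frac3{2e}<\log2-0.1.$$

Otherwise, write $\mathcal H=-\sum_yp_y\log p_y\le\log2$. Since $P_0^3+P_1^3=1-3P_0P_1$, the left side equals

$$\mathcal H+\frac12\sum_yp_y\log\frac{\omega_y}{p_y}\le\mathcal H+\frac12\log(\omega_0+\omega_1)\le\mathcal H-\frac3{2m^2}\int\pi^3P_0P_1.\tag{A.1}$$

If $p_1\notin[0.4,0.6]$, then $\mathcal H\le\log2-\kappa$, and we are done. Suppose $p_1\in[0.4,0.6]$. Let $t_-$ and $t_+$ be the $0.1$ and $0.9$ quantiles of $\pi$. Then $t_+-t_-\ge0.8/h$, and $\pi\ge h/10$ between them by (3.2). From $0.6\ge p_1\ge0.9P_1(t_-)$ we get $P_1(t_-)\le2/3$. Similarly, $P_1(t_+)\ge1/3$. So some $t_*\in[t_-,t_+]$ has $P_0(t_*)P_1(t_*)\ge2/9$.

Take a subinterval of $[t_-,t_+]$ of length $0.8/(h+a)$ containing $t_*$. On it, $P_0P_1\ge2e^{-2}/9$. Therefore

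$$\int\pi^3P_0P_1\ge\frac{\kappa h^3}{h+a}\ge\frac{\kappa m^2}{1+z},$$

and (A.1) gives (3.5). $\square$

PROOF OF LEMMA 4. We first construct a rule with all the properties except the Lipschitz bound. All items are given difficulty $b$. Write $x=\theta-b$ and $A^2=\sum a_i^2\ge W^{-2}$. Since $\rho>1/2$, we can choose $\alpha_0\in(0,1)$ with $(1+\alpha_0)^3/8+1/8\le\rho^2$. Then choose $D\ge1$ with $\exp\{-2(1-c)^2D^2/25\}\le\alpha_0^3$. Both depend only on $c$.

Suppose some item has $a_i\ge A/D$. Let $Z$ be its response, and take

$$\alpha=c^{1/3},\qquad\beta=(1-c)^{1/3},\qquad q=\rho\sqrt{(1-c^{1/3})/(1-c)}.$$

By (4.1), $1-q+q\alpha=\rho$ and $(q\beta)^3=\rho^2-\rho^3$, so (4.3) holds. The bounds (4.4) follow from $G(u)\le e^u$, $\bar G(u)\le e^{-u}$ and $a_i\ge1/(DW)$.

Suppose instead that all $a_i<A/D$. Let $Z=1$ exactly when $\Sigma=\sum a_i\{Y_i-(1+c)/2\}>0$. Then $H$ is nondecreasing, and (4.3) holds with $\alpha=\alpha_0$, $\beta=1$ and $q=1/2$.

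We have $G(u)-1/2\ge u/5$ on $[0,1]$. So for $x\le-D/A$ we get $E\Sigma\le-(1-c)DA/5$, and Hoeffding's inequality gives $H(x)\le\alpha_0^3$. For $-D/A<x\le0$ we have $|x|/W<D$, so the first bound in (4.4) holds there for large $C$.

For $x>0$, Markov's inequality and $1+u\le e^u$ give

$$1-H(x)\le Ee^{-x\Sigma/2}\le\exp\Bigl\{-(1-c)\sum_i\chi(a_ix)\Bigr\},\qquad\chi(u)=\frac u4-\frac{e^{u/2}-1}{1+e^u}.$$

The function $\chi$ is positive on $(0,\infty)$, because $e^{u/2}-1<(u/2)e^{u/2}$ and $1+e^u\ge2e^{u/2}$. It is asymptotic to $u^2/16$ at $0$ and to $u/4$ at $\infty$. Hence $\chi(u)\ge\kappa u^2/(1+u)$, and

$$\sum_i\chi(a_ix)\ge\frac{\kappa A^2x^2}{1+Ax}\ge\kappa(x/W-1).$$

This proves the second bound in (4.4).

Finally, apply the rule at $b+\xi$, where $\xi$ is uniform on $[0,W]$, independent of everything else and not recorded. This replaces $H(x)$ by $W^{-1}\int_0^WH(x-\xi)\,d\xi$. The new function is nondecreasing and $(1/W)$-Lipschitz, and it lies between $H(x-W)$ and $H(x)$. Thus (4.3) and (4.4) remain valid with a larger $C$. $\square$

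## REFERENCES

ARIKAN, E. (1996). An inequality on guessing and its application to sequential decoding. *IEEE Trans. Inform. Theory* **42** 99–105.

BUNTE, C. and LAPIDOTH, A. (2014). On the listsize capacity with feedback. *IEEE Trans. Inform. Theory* **60** 6733–6748.

BURNASHEV, M. V. and ZIGANGIROV, K. SH. (1974). An interval estimation problem for controlled observations. *Probl. Inf. Transm.* **10** 223–231.

CAI, T. T. and WEI, H. (2020). Distributed Gaussian mean estimation under communication constraints: Optimal rates and communication-efficient algorithms. arXiv:2001.08877.

CHANG, H.-H. and YING, Z. (1999). $a$-stratified multistage computerized adaptive testing. *Appl. Psychol. Meas.* **23** 211–222.

CHANG, H.-H. and YING, Z. (2008). To weight or not to weight? Balancing influence of initial items in adaptive testing. *Psychometrika* **73** 441–450.

CHANG, H.-H. and YING, Z. (2009). Nonlinear sequential designs for logistic item response theory models with applications to computerized adaptive tests. *Ann. Statist.* **37** 1466–1488.

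GALLAGER, R. G. (1968). *Information Theory and Reliable Communication.* Wiley, New York.

HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press, New York.

HAU, K.-T. and CHANG, H.-H. (2001). Item selection in computerized adaptive testing: Should more discriminating items be used first? *J. Educ. Meas.* **38** 249–266.

HORSTEIN, M. (1963). Sequential transmission using noiseless feedback. *IEEE Trans. Inform. Theory* **9** 136–143.

KIM, S., AHN, D. and MIN, S. (2025). On the optimality of tracking Fisher information in adaptive testing with stochastic binary responses. arXiv:2510.07862.

LAU, I. and SCARLETT, J. (2026). Order-optimal sequential 1-bit mean estimation in general tail regimes. arXiv:2604.07796.

LEE, S. and LI, X. (2026). On the asymptotics of item selection in multidimensional computerized adaptive testing. arXiv:2608.00201.

LI, X. and ZHAO, H. (2024). Globally-optimal greedy experiment selection for active sequential estimation. arXiv:2402.08602.

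LORD, F. M. (1980). *Applications of Item Response Theory to Practical Testing Problems.* Erlbaum, Hillsdale, NJ.

MERHAV, N. (2012). Exponential error bounds on parameter modulation-estimation for discrete memoryless channels. arXiv:1212.4649.

PANTER, P. F. and DITE, W. (1951). Quantization distortion in pulse-count modulation with nonuniform spacing of levels. *Proc. IRE* **39** 44–48.

WAEBER, R., FRAZIER, P. I. and HENDERSON, S. G. (2013). Bisection search with noisy responses. *SIAM J. Control Optim.* **51** 2261–2279.

WANG, S., FELLOURIS, G. and CHANG, H.-H. (2015). Sequential design for computerized adaptive testing that allows for response revision. arXiv:1501.01366.

WU, C. F. J. (1985). Efficient sequential designs with binary data. *J. Amer. Statist. Assoc.* **80** 974–984.
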